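# Universal localisation by one universal extension: a short proof of Schofield's classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schofield proved that the universal localisations of a right hereditary ring correspond bijectively to the wide subcategories of its finitely presented modules. We give a short proof from first principles. The localisation of a module is a single universal extension modulo a trace submodule, and two pushouts suffice to check this. The same formula gives short proofs of Schofield's descriptions of the bound modules and the projective modules over the localisation.

## 1. The theorem and its earlier proofs

Modules are right modules, and Ext means $\operatorname{Ext}^1_R$. We write $M\perp X$ if $\operatorname{Hom}(M,X)=0=\operatorname{Ext}(M,X)$. For a class $\mathcal E$ of modules, $\mathcal E^\perp$ is the class of all modules $X$ with $E\perp X$ for every $E\in\mathcal E$.

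A class of finitely presented modules is *wide* if it contains $0$ and is closed under isomorphisms, kernels, cokernels and extensions. Schofield's term is *well-placed*.

A *resolution* of $M$ means an injective map $\sigma\colon P\to Q$ of finitely generated projective modules with cokernel $M$. In that case
$$M\perp X\iff \operatorname{Hom}(\sigma,X)\text{ is bijective}.\tag{1}$$

Let $\Sigma$ be a set of maps between finitely generated projective modules. The *universal localisation* $R\to R_\Sigma$ is the initial ring homomorphism $R\to B$ such that $\sigma\otimes_RB$ is invertible for all $\sigma\in\Sigma$. It exists by generators and relations [S0, Theorem 4.1]. We identify localisations that are isomorphic under $R$. For a ring homomorphism $R\to B$, the category of *$B$-trivial modules* is
$$\mathcal S(B)=\{M\text{ finitely presented}: M\perp X\text{ for every }B\text{-module }X\}.$$

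**Theorem 1.** *Let $R$ be right hereditary, or more generally right semihereditary. Then $B\mapsto\mathcal S(B)$ is a bijection from the universal localisations of $R$ to the wide subcategories of finitely presented $R$-modules. Its inverse sends $\mathcal E$ to the universal localisation $R_{\mathcal E}$ at resolutions of the modules in $\mathcal E$.*

### Earlier proofs

For right hereditary rings this is the main result of Schofield [S2, Theorem 2.3]. The difficulty is the inclusion $\mathcal S(R_{\mathcal E})\subseteq\mathcal E$, which says that localising kills nothing unexpected. I know of two approaches.

* **Categories of fractions.** Schofield quotes the inclusion from [S1, Theorem 5.6]. That paper develops severe right Ore sets, realises the finitely presented $R_\Sigma$-modules as a category of fractions, and proves a factorisation theorem for the denominators. Angeleri Hügel and Hrbek [AH] extend the classification to semihereditary rings using Schofield's results.
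* **Derived categories.** Krause and Šťovíček [KS, Theorem B] use Ext-orthogonal pairs, Bousfield localisation of the unbounded derived category, and Brüning's classification of thick and localising subcategories [Br]. They also prove the telescope conjecture for hereditary rings, which is not our subject. Bazzoni and Šťovíček [BS] give a derived classification for semihereditary rings. To recover Theorem 1 from it, one uses [Br] and Neeman's theorem on compact objects [Ne].

### What is new

The contribution is the proof. It rests on the formula
$$M\otimes_RR_{\mathcal E}\;\cong\;\widehat M/t\widehat M ,$$
where $\widehat M$ is the amalgamated sum of all extensions of $M$ by modules in $\mathcal E$, and $t$ is the trace of $\mathcal E$.

Universal extensions go back to Bongartz [Bo]. Following one by a quotient by the trace is classical for modules without self-extensions [GL, §3]. With self-extensions that argument fails, because $\operatorname{Ext}(E,\widehat M)$ need not vanish, and the usual remedy is infinite iteration (see [AA, MS]). Our observation is that **closure of $\mathcal E$ under extensions makes iteration unnecessary**: the remaining extensions split once the trace is factored out. For example, let $R=\mathbb Z$ and let $\mathcal E$ be the finite abelian groups. Then $\widehat M$ is never divisible, but $\widehat M/t\widehat M=M\otimes\mathbb Q$.

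The proof uses no category of fractions, derived category, iterated construction or chain condition. Its inputs are the definition of $R_\Sigma$, the long exact Hom–Ext sequence, and the basic property of semihereditary rings recalled in §3. The hard inclusion is proved in §2, and §3 completes the proof of Theorem 1. Section 4 contains applications and is not needed for the theorem.

Some of the ideas have close relatives. Closure under extensions plays the role of closure under triangular matrices in [Ma, S1]. The kernel argument of Lemma 2 is familiar from work on wide subcategories and torsion pairs [AS, §3].

## 2. The construction

In this section $R$ is any ring, and $\mathcal E$ is a wide class whose members have resolutions.

For a module $X$, let $tX$ be the sum of the images of all maps $G\to X$ with $G\in\mathcal E$. Since $\mathcal E$ is closed under finite direct sums, each finitely generated submodule of $tX$ lies in the image of one such map.

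An *$\mathcal E$-extension* of a module $M$ is a module $Y\supseteq M$ with $Y/M\in\mathcal E$. Choose a set of representatives $Y_i$ of these, up to isomorphisms fixing $M$. Let $\widehat M$ be their amalgamated sum over $M$, that is, the pushout of all the inclusions $M\to Y_i$. Then $M\subseteq\widehat M$ and $\widehat M/M=\bigoplus_i Y_i/M$. Hence:

**(a)** Every $\mathcal E$-extension of $M$ has a map to $\widehat M$ that is the identity on $M$.

**(b)** Every finitely generated submodule of $\widehat M$ lies in an $\mathcal E$-extension $Y\subseteq\widehat M$ of $M$.

Put $LM=\widehat M/t\widehat M$, and let $\pi\colon\widehat M\to LM$ be the projection.

**Lemma 2.** *The kernel $M\cap t\widehat M$ of $M\to LM$ equals $tM$.*

*Proof.* Let $g\colon G\to\widehat M$ with $G\in\mathcal E$. By (b), its image lies in an $\mathcal E$-extension $Y$ of $M$. The kernel $K$ of $G\to Y/M$ belongs to $\mathcal E$, so $M\cap g(G)=g(K)\subseteq tM$. Thus $M\cap t\widehat M\subseteq tM$. The reverse inclusion is clear. ∎

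**Lemma 3.** *$LM\in\mathcal E^\perp$.*

*Proof.* Let $\sigma\colon P\to Q$ be a resolution of $E\in\mathcal E$. We show that $\operatorname{Hom}(\sigma,LM)$ is bijective. Note that maps from $P$ or $Q$ to $LM$ lift through $\pi$. Also, the pushout of $\sigma$ along any map $P\to Y$ is a module $Z\supseteq Y$ with $Z/Y\cong E$.

*Injectivity.* Let $q\colon Q\to\widehat M$ satisfy $\pi q\sigma=0$. Then $q\sigma(P)$ lies in the image of some $g\colon G\to\widehat M$ with $G\in\mathcal E$. As $P$ is projective, $q\sigma=gh$ for some $h\colon P\to G$. So $q$ factors through the pushout of $\sigma$ along $h$. This pushout is an extension of two modules in $\mathcal E$, so it lies in $\mathcal E$. Therefore $\pi q=0$.

*Surjectivity.* By (b), any map $P\to LM$ has the form $\pi h$, where $h\colon P\to Y$ and $Y\subseteq\widehat M$ is an $\mathcal E$-extension of $M$. Let $Z\supseteq Y$ be the pushout of $\sigma$ along $h$, with its map $k\colon Q\to Z$ satisfying $k\sigma=h$. Since $Y/M$ and $Z/Y$ lie in $\mathcal E$, so does $Z/M$. By (a), there is a map $j\colon Z\to\widehat M$ that is the identity on $M$. The difference between $j|_Y$ and the inclusion $Y\to\widehat M$ factors through $Y/M\in\mathcal E$, so $\pi$ kills it. Therefore $\pi h=\pi jh=(\pi jk)\sigma$. ∎

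**Proposition 4.** *If $M$ is finitely presented and $M\perp X$ for all $X\in\mathcal E^\perp$, then $M\in\mathcal E$.*

*Proof.* Suppose that $N$ is finitely generated and $\operatorname{Hom}(N,-)$ vanishes on $\mathcal E^\perp$. Then $N\to LN$ is zero by Lemma 3, so $N=tN$ by Lemma 2. Hence $N$ is a quotient of a module in $\mathcal E$.

Apply this to $M$ to get an exact sequence $0\to K\to G\to M\to0$ with $G\in\mathcal E$. The module $K$ is finitely generated because $M$ is finitely presented. For $X\in\mathcal E^\perp$, the outer terms of the exact sequence
$$\operatorname{Hom}(G,X)\to\operatorname{Hom}(K,X)\to\operatorname{Ext}(M,X)$$
vanish. So $K$ is also a quotient of some $G'\in\mathcal E$, and $M\cong\operatorname{coker}(G'\to G)\in\mathcal E$. ∎

## 3. Proof of Theorem 1

What remains is formal. We first prove two standard facts.

**(F1)** *Let $R\to B$ be a ring homomorphism and $f$ a map of $R$-modules. Then $f\otimes_RB$ is invertible if and only if $\operatorname{Hom}_R(f,X)$ is bijective for all $B$-modules $X$.*

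This is Yoneda's lemma, since $\operatorname{Hom}_R(f,X)=\operatorname{Hom}_B(f\otimes_RB,X)$. By (1), it follows that a module with resolution $\sigma$ lies in $\mathcal S(B)$ exactly when $B$ inverts $\sigma$.

**(F2)** *If $\operatorname{Hom}_R(\sigma,X)$ is bijective for all $\sigma\in\Sigma$, then the action of $R$ on $X$ extends to $R_\Sigma$.*

The action is a ring homomorphism $R\to S=\operatorname{End}_{\mathbb Z}(X)^{\mathrm{op}}$. The $S$-dual of $\sigma\otimes_RS$ is
$$\operatorname{Hom}_R(\sigma,S)\cong\operatorname{Hom}_{\mathbb Z}\bigl(X,\operatorname{Hom}_R(\sigma,X)\bigr),$$
which is bijective. Finitely generated projective modules are reflexive, so $\sigma\otimes_RS$ is invertible. Thus $R\to S$ factors through $R_\Sigma$.

Now let $R$ be right semihereditary. Finitely generated submodules of projective modules are then projective [CE, I.6]. Consequently every finitely presented module has a resolution, and its finitely generated submodules are finitely presented. In particular, finitely presented modules are closed under images, kernels and cokernels. Steps 1 and 2 below are essentially the elementary arguments of [S2, 2.1 and 2.2].

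**Step 1: $\mathcal S(B)$ is wide.** Since $\operatorname{Ext}^2(M,-)=0$ for finitely presented $M$, the long exact sequence gives the following rule. If two terms of a short exact sequence of finitely presented modules lie in $\mathcal S(B)$, so does the third. This gives closure under extensions.

Let $I$ be the image of a map $M\to N$ in $\mathcal S(B)$, and let $X$ be a $B$-module. Then $\operatorname{Hom}(I,X)$ embeds in $\operatorname{Hom}(M,X)=0$, and $\operatorname{Ext}(I,X)$ is a quotient of $\operatorname{Ext}(N,X)=0$. So $I\in\mathcal S(B)$. By the rule, the kernel and cokernel lie in $\mathcal S(B)$ too.

**Step 2: injectivity.** Let $\sigma\colon P\to Q$ be any map of finitely generated projective modules. Its image $I$ is projective, so $\sigma$ is the direct sum of $\ker\sigma\to0$ and the resolution $I\to Q$ of $\operatorname{coker}\sigma$. By (F1),
$$B\text{ inverts }\sigma\iff\ker\sigma\text{ and }\operatorname{coker}\sigma\text{ lie in }\mathcal S(B).$$
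So if $\mathcal S(R_\Sigma)=\mathcal S(R_{\Sigma'})$, both rings invert $\Sigma\cup\Sigma'$. Their universal properties then give mutually inverse homomorphisms under $R$.

**Step 3: surjectivity.** Let $\mathcal E$ be wide. By (F1), $\mathcal E\subseteq\mathcal S(R_{\mathcal E})$. By (1) and (F2), every $X\in\mathcal E^\perp$ is an $R_{\mathcal E}$-module. Proposition 4 therefore gives $\mathcal S(R_{\mathcal E})\subseteq\mathcal E$.

This proves Theorem 1. ∎

## 4. Modules over the localisation

We now derive the two other results announced in the abstract of [S2]. Let $R$ be right semihereditary and $\mathcal E$ wide. Put $B=R_{\mathcal E}$, and write $M_B=M\otimes_RB$ and $f_B=f\otimes_RB$. By §3, $\mathcal E^\perp$ consists exactly of the restrictions of $B$-modules.

**Proposition 5.** *Let $M$ be an $R$-module.*

1. *There is an isomorphism $M_B\cong LM$ compatible with the maps from $M$. In particular, the kernel of $M\to M_B$ is $tM$ (cf. [S1, Theorem 5.5]).*
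2. *If $N$ is finitely presented, every $B$-linear map $\varphi\colon N_B\to M_B$ has the form $s_B^{-1}f_B$ for maps*
$$N\xrightarrow{\ f\ }M'=Y/g(G)\xleftarrow{\ s\ }M .$$
*Here $Y$ is an $\mathcal E$-extension of $M$, $g\colon G\to Y$ is a map with $G\in\mathcal E$, and $s$ is the natural map. If $tM=0$, then $M'$ is an $\mathcal E$-extension of $M$.*
3. *Every finitely presented $B$-module is isomorphic to $N_B$ for some finitely presented $N$.*

*Proof.* By (F1), tensoring with $B$ inverts each monomorphism whose cokernel is a direct sum of modules in $\mathcal E$. It also inverts each epimorphism whose kernel is a sum of images of such modules.

(1) It follows that $M_B\cong(LM)_B$. The map $R\to B$ is a ring epimorphism by its universal property, so $X\to X_B$ is invertible for every $B$-module $X$ [St, XI.1]. Take $X=LM$ and use Lemmas 2 and 3.

(2) Let $\sigma\colon P\to Q$ be a resolution of $N$. Lift the composite $Q\to N\to N_B\to M_B=LM$ to $q\colon Q\to\widehat M$. Then $q\sigma(P)\subseteq g(G)$ for some $g\colon G\to\widehat M$ with $G\in\mathcal E$. By (b), choose $Y$ containing $q(Q)+g(G)$. Then $q$ induces $f\colon N\to M'$. The map $s_B$ is invertible by the opening remark, and its inverse is induced by $M'\to LM$. So $\varphi=s_B^{-1}f_B$. Finally, $\operatorname{coker}s=\operatorname{coker}(G\to Y/M)\in\mathcal E$, and if $tM=0$ then $s$ is injective by Lemma 2.

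(3) Apply (2) to a presentation $\varphi\colon B^m\to B^n$. Then $\operatorname{coker}\varphi\cong(\operatorname{coker}f)_B$. ∎

### Projective modules

Let $\mathcal P$ be the class of finitely presented $M$ such that $\operatorname{Ext}(M,-)$ vanishes on $\mathcal E^\perp$. It contains $R$ and $\mathcal E$, and is closed under extensions and finitely generated submodules.

If $\sigma$ is a resolution of $M\in\mathcal P$, then $\operatorname{Hom}_B(\sigma_B,X)$ is surjective for all $X$, so $\sigma_B$ is a split monomorphism. Hence $M_B$ is projective and $\operatorname{Tor}_1^R(M,B)=0$. Also, since $\mathcal S(B)=\mathcal E$,
$$M\in\mathcal P\ \text{ and }\ M_B=0\quad\Longrightarrow\quad M\in\mathcal E.\tag{2}$$

Let $A$ be the commutative monoid generated by the isomorphism classes $[M]$ with $M\in\mathcal P$. Its relations are $[M_2]=[M_1]+[M_3]$ for exact sequences $0\to M_1\to M_2\to M_3\to0$ in $\mathcal P$, and $[E]=0$ for $E\in\mathcal E$. The next theorem is [S2, Theorem 4.5], where $R$ is assumed hereditary on both sides.

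**Theorem 6.** *The assignment $[M]\mapsto[M_B]$ is an isomorphism from $A$ to the monoid of isomorphism classes of finitely generated projective $B$-modules.*

*Proof.* The map is well defined by the remarks above. Every element of $A$ has the form $[M]$.

Let $M\in\mathcal P$, let $N$ be finitely presented, and let $\varphi\colon N_B\to M_B$ be an injective $B$-linear map. Use the notation of Proposition 5(2). We have $Y\in\mathcal P$, so $g(G)\in\mathcal P$, and then $g(G)\in\mathcal E$ by (2). For $X\in\mathcal E^\perp$, the group $\operatorname{Ext}(M',X)$ therefore embeds in $\operatorname{Ext}(Y,X)=0$. Thus $M'\in\mathcal P$ and $[M']=[Y]=[M]$.

The image $I$ of $f$ lies in $\mathcal P$. The surjection $N_B\to I_B$ is injective because $f_B$ is. So $N_B\cong I_B$. Every finitely generated projective $B$-module is some $N_B$ and embeds in some $B^n$, so taking $M=R^n$ proves surjectivity.

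For injectivity, suppose also that $N\in\mathcal P$ and that $\varphi$ is invertible. Since $\operatorname{Tor}_1^R(I,B)=0$, we get $(\ker f)_B=0$, so $\ker f\in\mathcal E$ by (2). Moreover $I_B\to M'_B$ is invertible. So for each $B$-module $X$, the map $\operatorname{Hom}(M',X)\to\operatorname{Hom}(I,X)$ is bijective, while $\operatorname{Ext}(M',X)=0$. Hence $M'/I\in\mathcal S(B)=\mathcal E$. Therefore $[N]=[I]=[M']=[M]$. ∎

### Bound modules

A module is *bound* if it has no nonzero homomorphism to the ring. The next theorem is [S2, Theorem 3.5]. The proof of essential surjectivity follows Schofield's.

**Theorem 7.** *Let $R$ be left and right hereditary, and suppose that all modules in $\mathcal E$ are bound. Let $\mathcal H$ be the category of finitely presented bound modules $N$ with $\operatorname{Hom}(N,E)=0=\operatorname{Hom}(E,N)$ for all $E\in\mathcal E$. Then $N\mapsto N_B$ is an equivalence from $\mathcal H$ to the category of finitely presented bound $B$-modules.*

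*Proof.* Let $N\in\mathcal H$ and $tM=0$. The map $\operatorname{Hom}_R(N,M)\to\operatorname{Hom}_B(N_B,M_B)$ is injective because $M\subseteq M_B$. It is surjective because, in Proposition 5(2), $M'/M\in\mathcal E$ forces $f(N)\subseteq M$. This proves full faithfulness. Since $tR=0$, it also shows that $N_B$ is bound.

We next need a fact from [Co, Chapter 5]: a bound submodule $U/P$ of a finitely presented module $Q/P$ is finitely generated. Here $P\subseteq Q$ is a resolution. To see this, write the projective module $U$ as a summand of a free module. Almost all coordinate functions vanish on $P$, and hence on $U$, since $U/P$ is bound. So $U$ is a summand of a finitely generated free module. Sums of bound submodules are bound, so finitely presented modules on either side satisfy the ascending chain condition on bound submodules.

Let $V=M_B$ be bound, with $M$ finitely presented. The module $tM$ is bound, hence finitely generated. Replacing $M$ by $M/tM\subseteq LM$, we may assume that $tM=0$. Consider the submodules $N\subseteq M$ with $M/N\in\mathcal E$. Each is finitely presented and satisfies $tN=0$ and $N_B\cong V$. Each is bound, since $\operatorname{Hom}(N,R)\subseteq\operatorname{Hom}_R(N,B)=\operatorname{Hom}_B(V,B)=0$.

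There is a minimal such $N$. Indeed, put $D=\operatorname{Ext}(-,R)$. Dualising resolutions shows that $D$ takes nonzero finitely presented bound modules to nonzero finitely presented bound left modules. It is exact on short exact sequences of such modules. In a strictly descending chain $(N_i)$, each factor $N_i/N_{i+1}$ lies in $\mathcal E$ and so is bound. We would thus obtain a strictly ascending chain of bound submodules $D(M/N_i)\subseteq DM$, which is impossible.

Take $N$ minimal, and let $F$ be the image of a map $N\to E$ with $E\in\mathcal E$. Then $F\in\mathcal P$, so $F_B$ is a projective quotient of the bound module $V$. Hence $F_B=0$, and $F\in\mathcal E$ by (2). The kernel $N'$ of $N\to F$ now satisfies $M/N'\in\mathcal E$, so minimality gives $F=0$. Thus $N\in\mathcal H$ and $N_B\cong V$. ∎
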